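# A short proof of space-time decay for the cutoff Boltzmann equation with soft potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Lyu, Wang and Wu proved decay in time and in space for small, non-smooth perturbations of a Maxwellian, for the cutoff Boltzmann equation in $\mathbb R^3$ with $-2<\gamma<0$. We give a short proof of both of their theorems. It quotes only the classical coercivity of the linearized collision operator. The spatial weight does not depend on the velocity, and no derivative of the solution is estimated. The proof covers all $-3<\gamma<0$, removes the growth in time from the spatial bounds, and gives the optimal algebraic exponent.

## 1. Introduction

### 1.1. Setting

Let $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $D_t=\partial_t+v\cdot\nabla_x$, with $x,v\in\mathbb R^3$. The Boltzmann equation for $F=\mu+\sqrt\mu f$ is
$$
D_tf=Lf+\Gamma(f,f),\qquad f(0)=f_0, \tag{1}
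$$
where $Lg=2\Gamma(g,\sqrt\mu)$ and
$$
\Gamma(g,h)=\frac12\int_{\mathbb R^3\times S^2}\sqrt{\mu_*}\,\big(g'h_*'+g_*'h'-gh_*-g_*h\big)\,d\Sigma,
\qquad d\Sigma=|v-v_*|^\gamma B(\vartheta)\,dv_*\,d\omega .
$$
As usual $g'=g(v')$, $g_*=g(v_*)$, and so on, with
$$
v'=v-((v-v_*)\cdot\omega)\omega,\qquad v_*'=v+v_*-v',\qquad \cos\vartheta=\frac{|(v-v_*)\cdot\omega|}{|v-v_*|}.
$$
We assume $-3<\gamma<0$ and Grad's cutoff $0<B(\vartheta)\le C\cos\vartheta$. Solutions are understood in the mild sense, that is, integrated along the lines $x+tv$. Pointwise bounds hold almost everywhere.

Write $\langle v\rangle=(1+|v|^2)^{1/2}$. We use the velocity weights
$$
w(v)=w_\ell(v)=\langle v\rangle^\ell e^{\epsilon\langle v\rangle^p},\qquad \ell\ge0,\quad 0\le\epsilon<\tfrac14,\quad 0<p\le2, \tag{2}
$$
and the norms
$$
\|g\|_{w,q}=\sup_v\,w(v)\|g(\cdot,v)\|_{L^q_x},\qquad \|g\|_{Y(w)}=\|g\|_{w,1}+\|g\|_{w,\infty}.
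$$
When $\epsilon=0$, the parameter $p$ plays no role in (2).

### 1.2. Previous results

Lin, Lyu, Wang and Wu [9, Theorems 1 and 2] proved the following for $-2<\gamma<0$, $\beta>3/2$, $\epsilon$ sufficiently small and $j$ sufficiently large. We absorb their small amplitude into $f_0$.

**(A) Time decay.** If $\|f_0\|_{Y(w_{\beta+3j})}$ is small, then (1) has a unique global solution with
$$
\|f(t)\|_{w_{\beta+2j},2}+\|f(t)\|_{w_{\beta+2j},\infty}+(1+t)^{3/4}\|f(t)\|_{w_\beta,2}\le C\|f_0\|_{Y(w_{\beta+2j})},
$$
$$
(1+t)^{3/2}\|f(t)\|_{w_\beta,\infty}\le C\|f_0\|_{Y(w_{\beta+3j})}.
$$

**(B) Spatial decay.** Suppose that $f_0=0$ for $|x|\ge1$ and that $\delta=\|f_0\|_{w_{p+\beta+3j},\infty}$ is small. Then there is $M>0$ such that, for $\langle x\rangle>2Mt$,
$$
\langle v\rangle^\beta|f|\le C\delta(1+t)^{A_\gamma}\times
\begin{cases}
(\langle x\rangle+Mt)^{-p/(1-\gamma)}&\text{if }\epsilon=0,\ p\ge1,\\[1mm]
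\exp\big(-c(\langle x\rangle+Mt)^{p/(p+1-\gamma)}\big)&\text{if }\epsilon>0,\ 0<p\le2.
\end{cases}
$$
Here $0<c<\epsilon$ in the second case. The exponent $A_\gamma$ is $2$ for $\gamma>-1$, any number slightly larger than $2$ for $\gamma=-1$, and $7+5/\gamma$ for $\gamma<-1$.

The proof in [9] is the only proof of (B) that I know. It conjugates the collision operators by weights depending on $(t,x,v)$. It then extracts $H^2_x$ regularity from six Picard iterations, performs weighted $H^2_x$ energy estimates, and bootstraps in velocity, with separate cases at $\gamma=-1$ and $\gamma=-3/2$. It also imports the linear decay theory. The regularization step needs $\gamma>-2$, and [9] leaves the removal of this restriction open.

The pointwise theory originates with Liu and Yu [13], and the linear problem for soft potentials is treated in [10]. The later papers [11, 12] obtain finer nonlinear results for hard spheres and hard potentials, including decay outside the sound cone. They also use regularization by iteration. For time decay with $-3<\gamma<0$, see [4, 8] for data with spatial regularity, and [3] for bounded data with polynomial tails, at the rate $t^{-3/4+}$.

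### 1.3. Results

**Theorem 1.** *Let $-3<\gamma<0$, and let $w$ be a weight (2) with $\ell>\frac32(1-\gamma)$. There are $\delta_0,C>0$ such that, if $\delta:=\|f_0\|_{Y(w)}\le\delta_0$, then (1) has a global solution with*
$$
w(v)\|f(t,\cdot,v)\|_{L^2_x}\le\frac{C\delta}{(1+t\langle v\rangle^\gamma)^{3/4}},\qquad
w(v)\|f(t,\cdot,v)\|_{L^\infty_x}\le\frac{C\delta}{(1+t\langle v\rangle^\gamma)^{3/2}}. \tag{3}
$$
*It is the only solution that is bounded on $[0,T]\times\mathbb R^6$ for every $T$.*

**Theorem 2.** *Assume in addition that $\frac32<\beta\le\ell-(1-\gamma)$, that $f_0=0$ for $|x|\ge1$, and that $\delta_0$ is small enough, depending also on $\beta$. Let $M>\sqrt{5/3}$ and put $d=1+(|x|-Mt)_+$. Then, on $[0,\infty)\times\mathbb R^6$,*
$$
\langle v\rangle^\beta|f(t,x,v)|\le C_M\,\delta\,d^{-(\ell-\beta)/(1-\gamma)}. \tag{4}
$$
*If $\epsilon>0$, there is also $\theta\in(0,\epsilon)$, independent of $f_0$, such that*
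$$
\langle v\rangle^\beta|f(t,x,v)|\le C_M\,\delta\,\exp\big(-\theta\,d^{\,p/(p+1-\gamma)}\big). \tag{5}
$$

**These theorems contain (A) and (B) for every $j\ge9/4$.** For (A), take $\ell=\beta+2j>6$. Use (3), the bound $\frac32|\gamma|\le2j$, and
$$
1+t\langle v\rangle^\gamma\ge(1+t)\langle v\rangle^\gamma. \tag{6}
$$
For (B), take $\ell=p+\beta+3j$. The support condition gives $\|f_0\|_{Y(w)}\le C\|f_0\|_{w,\infty}$. If $\langle x\rangle>2Mt$, then $d\ge\langle x\rangle-Mt\ge\frac13(\langle x\rangle+Mt)$. So (4) and (5) give (B) with $A_\gamma=0$.

The hard-potential analogues, which are stated without proof in [9], are not considered here.

### 1.4. What is new

The main contribution is the proof of Theorem 2. We multiply (1) by a function $\Phi(|x|-Mt)$, which commutes with collisions. The only error term is $(v\cdot x/|x|-M)\Phi'f$. Its hydrodynamic part has a good sign in the energy estimate. A Young inequality splits the rest into a small multiple of the dissipation and a term *without spatial weight*, which Theorem 1 controls.

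Compared with (B), this argument also gives:

- the full range $-3<\gamma<0$;
- no growth in time;
- every speed $M$ above the sound speed $\sqrt{5/3}$;
- the optimal exponent in (4) when $\epsilon=0$ (Remark 6).

The other tools are adaptations of known ideas, and we prove them in full. Lemma 3 uses Carleman's change of variables; compare [2, 5] for such kernel bounds. Lemma 4 is a local form of the $L^2$–$L^\infty$ argument of Guo [6], which goes back to Vidav [17]. It replaces all the regularization and bootstrap steps of [9]. Lemma 5 uses a compensating function in the sense of Kawashima [7], obtained here by truncating the mixed term $(\nabla_xf,\nabla_vf)$ of [14], and interpolation against moments as in [15]. Trading velocity decay for time decay goes back to Caflisch [1]. Velocity-independent exponential weights are classical for hard spheres [13], and the scales $d\sim\langle v\rangle^{1-\gamma}$ and $d\sim\langle v\rangle^{p+1-\gamma}$ are those of [9, 10].

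Constants $c,C>0$ may depend on $\gamma,B,\ell,\epsilon,p,\beta$. Further dependence is shown by subscripts.

## 2. The collision operator

We have $L=-\nu+K$, where
$$
\nu(v)=\int\mu_*\,d\Sigma,\qquad
Kg=\int\sqrt{\mu_*}\,\Big(\sqrt{\mu_*'}\,g'+\sqrt{\mu'}\,g_*'-\sqrt\mu\,g_*\Big)\,d\Sigma .
$$
For $\tau\in\{0,2\}$, splitting the integral at $|v-v_*|=\langle v\rangle/2$ gives
$$
\int|v-v_*|^\gamma\langle v-v_*\rangle^{-\tau}e^{-c|v_*|^2}dv_*\asymp\langle v\rangle^{\gamma-\tau}. \tag{7}
$$
In particular $\nu\asymp\langle v\rangle^\gamma$.

Let $(\cdot,\cdot)$ and $|\cdot|_2$ be the inner product and norm of $L^2_v$, and let $|h|_\nu=|\nu^{1/2}h|_2$. Let $P$ be the orthogonal projection onto $\mathcal N=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}\sqrt\mu$, and write $h^\perp=h-Ph$. The one result we quote is the following.

**Coercivity** ([5]; see also [16]). *The operator $L$ is bounded and self-adjoint on $L^2_v$, its kernel is $\mathcal N$, and*
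$$
\mathcal D(h):=-(Lh,h)\ge c\,|h^\perp|_\nu^2. \tag{8}
$$

In Sections 2 and 3, $w$ is any weight (2). Fix $\kappa\in(0,1]$ with $3\kappa\langle v\rangle^\gamma\le\nu$. For $0\le a\le\frac32$ with $a|\gamma|\le\ell$, put
$$
W=W_a(t,v)=w(v)\big(1+\kappa t\langle v\rangle^\gamma\big)^a
=\langle v\rangle^{\ell-a|\gamma|}e^{\epsilon\langle v\rangle^p}\big(\langle v\rangle^{|\gamma|}+\kappa t\big)^a .
$$
Then
$$
w\le W\le(1+t)^aw,\qquad \partial_tW\le\tfrac12\nu W, \tag{9}
$$
$$
W(t,v)\le W(t,u)\,w(\tilde u)\quad\text{whenever }|v|^2\le|u|^2+|\tilde u|^2. \tag{10}
$$
Indeed, the condition in (10) implies $\langle v\rangle\le\langle u\rangle\langle\tilde u\rangle$ and $\langle v\rangle^p\le\langle u\rangle^p+\langle\tilde u\rangle^p$. By conservation of energy, (10) applies to the pairs $(v',v_*')$ and $(v,v_*)$, in either order.

**Lemma 3.** *The following bounds hold uniformly in $t$.*

*(a) If $q,q_1,q_2\in[1,\infty]$ and $1/q=1/q_1+1/q_2$, then*
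$$
\|\nu^{-1}\Gamma(g,h)\|_{W,q}\le C\|g\|_{W,q_1}\|h\|_{w,q_2}. \tag{11}
$$

*(b) For each $R\ge1$ there is a kernel $k_R\ge0$ such that, with $h=W|g|$,*
$$
W|Kg|(v)\le\int k_R(v,u)h(u)\,du+R\,\nu(v)\int_{|u|\le R}h(u)\,du,
\qquad \int k_R(v,u)\,du\le\eta_R\,\nu(v), \tag{12}
$$
*where $\eta_R\to0$ as $R\to\infty$.*

*Proof.* For (a), apply the Minkowski and Hölder inequalities in $x$, then (10), and finally $\int\sqrt{\mu_*}\,d\Sigma\le C\nu$.

For (b), put $z=v'-v$, $y=v_*'-v$ and $r=|v-v_*|$. Then $y\perp z$, $v_*=v+y+z$ and $|z|=r\cos\vartheta$. Use (10), the bound $w\sqrt\mu\le Ce^{-c|v|^2}$, and $3(|v_*|^2+|u|^2)\ge|v_*|^2+|v_*-u|^2$ with $u=v_*',v',v$. This gives
$$
W|Kg|\le C\iint r^\gamma\cos\vartheta\;e^{-c|v_*|^2}\Big[e^{-c|z|^2}h(v+z)+e^{-c|y|^2}h(v+y)+e^{-cr^2}h(v_*)\Big]d\omega\,dv_* .
$$
The first two terms have the same integral. To see this, use polar coordinates $(\vartheta,\varphi)$ for $\pm\omega$ about $v_*-v$. The map $(\vartheta,\varphi)\mapsto(\frac\pi2-\vartheta,\varphi+\pi)$ exchanges $y$ and $z$ and preserves $\cos\vartheta\sin\vartheta\,d\vartheta\,d\varphi$.

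We claim that the right side equals $\int k(v,u)h(u)\,du$, where
$$
0\le k(v,u)\le k_0(u-v)\ \text{ for some }k_0\in L^1(\mathbb R^3),\qquad
\int k(v,u)\,du\le C\langle v\rangle^{-2}\nu(v). \tag{13}
$$
In the first term, change variables by $dv_*\,d\omega=2|z|^{-2}dy\,dz$, with $z\in\mathbb R^3$ and $y$ in the plane $z^\perp$. Put $\alpha=(1-\gamma)/2<2$. Then $r^\gamma\cos\vartheta=|z|r^{-2\alpha}\le|z|^{1-\alpha}|y|^{-\alpha}$. So the kernel of this term at $u=v+z$ is at most
$$
C|z|^{-1-\alpha}e^{-c|z|^2}\int_{z^\perp}|y|^{-\alpha}e^{-c|v+y+z|^2}dy\le C|z|^{-1-\alpha}e^{-c|z|^2}.
$$
The kernel of the third term is at most $C|u-v|^\gamma e^{-c|u-v|^2}$. Both bounds are integrable, which proves the first part of (13). For the second part, set $h=1$, note that $\int_{S^2}\cos\vartheta\,e^{-cr^2\cos^2\vartheta}d\omega\le C\langle r\rangle^{-2}$, and apply (7).

Now let $k_R=\big(k-R\nu(v)\mathbf 1_{|u|\le R}\big)_+$. The quantity $\nu(v)^{-1}\int k_R\,du$ is at most $C\langle v\rangle^{-2}$. Since $k_0\in L^1$, it tends to $0$ uniformly on bounded sets of $v$ as $R\to\infty$. Hence it tends to $0$ uniformly on $\mathbb R^3$. ∎

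By (11), $L$ is bounded for each norm $\|\cdot\|_{w,q}$. It is also bounded on $L^2(\mathbb R^6)$, and free transport preserves all these norms. So Picard iteration solves $D_tg=Lg+S$ in these spaces on finite time intervals, and Duhamel's formula holds. We write $G(t)$ for the solution operator when $S=0$. Integrating $D_t(g^2)$ along characteristics gives, for real $L^2$ solutions,
$$
\frac12\frac d{dt}\iint g^2\,dv\,dx+\int\mathcal D(g)\,dx=\iint Sg\,dv\,dx. \tag{14}
$$

## 3. From $L^2$ to weighted norms

Define two unweighted norms:
$$
[g]_2=\|g\|_{L^2(\mathbb R^6)},\qquad [g]_\infty=\sup_{x_0}\|g\|_{L^2(B(x_0,1)\times\mathbb R^3)}\le[g]_2 .
$$

**Lemma 4.** *Let $q\in\{2,\infty\}$ and $W=W_a$. Suppose that $D_tg=Lg+S$ on $[0,T]$ and that $\|g(t)\|_{w,q}$ is bounded there. Then, with suprema over $[0,T]$ and $C$ independent of $T$,*
$$
\sup_t\|g\|_{W,q}\le C\Big(\|g(0)\|_{w,q}+\sup_t\|\nu^{-1}S\|_{W,q}+\sup_t\,(1+t)^a[g]_q\Big).
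$$

*Proof.* Let $N<\infty$ be the left side. Let $A$ be the sum of the first two terms in parentheses, and $Z$ the third. Put $h=W|g|$ and
$$
\rho_R(t,x)=\int_{|u|\le R}h(t,x,u)\,du\le C_R(1+t)^a\,|g(t,x,\cdot)|_2 .
$$
We have $D_t(Wg)+(\nu-\partial_tW/W)Wg=W(Kg+S)$, and the damping coefficient is at least $\nu/2$ by (9). Integrate along characteristics, and use (12) and $\int_0^\infty\nu e^{-\nu s/2}ds=2$. This gives
$$
h(t,x,v)\le b_R(t,x,v)+R\int_0^t\nu e^{-\nu s/2}\rho_R(t-s,x-sv)\,ds,
\qquad\|b_R(t,\cdot,v)\|_{L^q_x}\le2A+2\eta_RN. \tag{15}
$$
Fix $R_1$ with $\eta_{R_1}\le\frac14$. Taking the $L^q_x$ norm in (15) with $R=R_1$ yields
$$
N\le4A+4R_1\sup_t\|\rho_{R_1}(t)\|_{L^q_x}. \tag{16}
$$
If $q=2$, the last term is at most $CZ$, and we are done.

Let $q=\infty$. Integrate (15), for arbitrary $R$, over $|v|\le R_1$, where $c\le\nu\le C$. Substituting $y=x-sv$, we get
$$
\rho_{R_1}(t,x)\le C(A+\eta_RN)+CR\int_0^te^{-cs}s^{-3}\int_{|y-x|\le sR_1}\rho_R(t-s,y)\,dy\,ds,
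$$
with $C$ independent of $R$. The inner integral is at most $C_Rs^3N$. Covering its domain by unit balls shows that it is also at most $C_R(1+s)^3Z$. Use the first bound for $s\le\tau$ and the second for $s>\tau$. Then (16) gives
$$
N\le CA+(C\eta_R+C_R\tau)N+C_{R,\tau}Z .
$$
Choose $R$ large and then $\tau$ small, so that $C\eta_R+C_R\tau\le\frac12$. ∎

## 4. Linear decay

From now on $w$ is the weight of Theorem 1. Put $a_2=\frac34$ and $a_\infty=\frac32$.

**Lemma 5.** *For $q\in\{2,\infty\}$ we have $[G(t)g_0]_q\le C(1+t)^{-a_q}\|g_0\|_{Y(w)}$.*

*Proof.* **Step 1: one frequency.** Let $g=G(t)g_0$, and let $h(t)=\hat g(t,\xi,\cdot)$ be its Fourier transform in $x$. With $e=\xi/|\xi|$,
$$
\partial_th=Lh-i|\xi|(v\cdot e)h,\qquad \frac d{dt}|h|_2^2=-2\mathcal D(h).
$$
Let $\Pi$ be the orthogonal projection onto $\{\text{polynomials of degree}\le3\}\sqrt\mu$, and put
$$
J=\Pi\,(e\cdot\nabla_v)\,\Pi .
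$$
This is a skew-adjoint operator of finite rank. If $\psi\in\mathcal N$, then $\psi$ and $(v\cdot e)\psi$ lie in the range of $\Pi$. Integration by parts therefore gives
$$
2\operatorname{Re}\big(J((v\cdot e)\psi),\psi\big)=2|\psi|_2^2+\int(v\cdot e)\,e\cdot\nabla_v|\psi|^2\,dv=|\psi|_2^2. \tag{17}
$$
Functions in the range of $\Pi$ decay rapidly, so
$$
\big|\big(J((v\cdot e)h_1),h_2\big)\big|\le C|h_1|_\nu|h_2|_\nu .
$$
The Cauchy–Schwarz inequality for the form $\mathcal D$ gives
$$
|(JLh,h)|=|(Lh,Jh)|\le C\mathcal D(h)^{1/2}|h|_\nu .
$$
Writing $h=Ph+h^\perp$ and using (8) and (17), we find
$$
\begin{aligned}
\frac d{dt}(iJh,h)&=2|\xi|\operatorname{Re}\big(J((v\cdot e)h),h\big)+2\operatorname{Re}(iJLh,h)\\
&\ge|\xi|\,|Ph|_2^2-C(1+|\xi|)\,\mathcal D(h)^{1/2}\big(|Ph|_2+\mathcal D(h)^{1/2}\big).
\end{aligned}
$$
Put $\lambda=|\xi|/(1+|\xi|)$. After multiplication by $|\xi|/(1+|\xi|)^2$, the last line is at least $\frac12\lambda^2|Ph|_2^2-C\mathcal D(h)$. So, for a small fixed $c_1>0$ and uniformly in $\xi$,
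$$
E:=|h|_2^2-\frac{c_1|\xi|}{(1+|\xi|)^2}(iJh,h)\asymp|h|_2^2,\qquad \frac{dE}{dt}\le-c\lambda^2|h|_\nu^2. \tag{18}
$$

**Step 2: one dyadic block.** Let $\Omega_0=\{|\xi|\ge1\}$, and $\Omega_j=\{2^{-j}\le|\xi|<2^{1-j}\}$ for $j\ge1$. Define $g_j$ by $\hat g_j=\mathbf 1_{\Omega_j}\hat g$, and put $A_j=\|g_j(0)\|_{w,2}$. Each $g_j$ solves $D_tg_j=Lg_j$, so $[g_j(t)]_2\le[g_j(0)]_2\le CA_j$. Lemma 4 with $a=0$ then gives $\|g_j(t)\|_{w,2}\le CA_j$.

Since $\ell>\frac32(1-\gamma)$, we can choose $n>3$ with $2\ell>3+n|\gamma|$. Then $\iint\nu^{-n}|g_j|^2\le CA_j^2$, and Hölder's inequality gives
$$
[g_j]_2^2\le\Big(\iint\nu|g_j|^2\Big)^{\frac n{n+1}}\big(CA_j^2\big)^{\frac1{n+1}}.
$$
By (18), $E_j=\int_{\Omega_j}E\,d\xi\asymp[g_j]_2^2$ therefore satisfies $E_j'\le-c\,4^{-j}A_j^{-2/n}E_j^{1+1/n}$. (If $A_j=0$, then $g_j=0$.) Hence
$$
[g_j(t)]_2\le CA_j\,(1+4^{-j}t)^{-n/2}.
$$

**Step 3: summation.** We have
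$$
A_j\le C2^{-3j/2}\|g_0\|_{Y(w)},\qquad [g_j]_\infty\le C2^{-3j/2}[g_j]_2 .
$$
For $j=0$ these are immediate. For $j\ge1$ they follow from $|\Omega_j|\le C2^{-3j}$, by Plancherel's theorem and Cauchy–Schwarz in $\xi$. Thus
$$
[g(t)]_q\le C\|g_0\|_{Y(w)}\sum_{j\ge0}4^{-ja_q}(1+4^{-j}t)^{-n/2}\le C(1+t)^{-a_q}\|g_0\|_{Y(w)}.
$$
In the last step we split the sum at $4^j=1+t$ and used $0<a_q<n/2$. ∎

## 5. Proof of Theorem 1

Let $X$ be the Banach space of measurable functions with finite norm
$$
\|f\|_X=\max_{q\in\{2,\infty\}}\ \sup_{t\ge0}\|f(t)\|_{W_{a_q},q}.
$$
Then (3) says that $\|f\|_X\le C\delta$. Take $g,h\in X$ and put $S=\Gamma(g,h)$. By (11) with $q_2=\infty$,
$$
\|\nu^{-1}S\|_X\le C\|g\|_X\|h\|_X .
$$
The weight $\tilde w=\langle v\rangle^\gamma w$ is again of the form (2), and $\nu^{-1}\tilde w\asymp w$. By (6), $\|g(t)\|_{\tilde w,q}\le C(1+t)^{-3/4}\|g\|_X$ for $q=2,\infty$. So (11), with the weight $\tilde w$ and $a=0$, gives
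$$
\|S(t)\|_{Y(w)}\le C\sum_{q=2,\infty}\|g(t)\|_{\tilde w,q}\|h(t)\|_{\tilde w,q}\le C(1+t)^{-3/2}\|g\|_X\|h\|_X .
$$
Let $u$ solve $D_tu=Lu+S$ with $u(0)=f_0$. Since
$$
\int_0^t(1+t-s)^{-a_q}(1+s)^{-3/2}ds\le C(1+t)^{-a_q},
$$
Duhamel's formula and Lemma 5 give $(1+t)^{a_q}[u(t)]_q\le C(\delta+\|g\|_X\|h\|_X)$. Lemma 4 with $a=a_q$ now yields
$$
\|u\|_X\le C_0\big(\delta+\|g\|_X\|h\|_X\big).
$$
We have $\Gamma(g,g)-\Gamma(h,h)=\Gamma(g-h,g+h)$. So if $4C_0^2\delta<1$, the map sending $g$ to the solution with source $\Gamma(g,g)$ is a contraction of the ball $\|g\|_X\le2C_0\delta$. Its fixed point is the required solution.

By (11) with $W=w=1$, both $L$ and $\Gamma$ are bounded on $L^\infty(\mathbb R^6)$. Uniqueness among bounded solutions follows from Gronwall's inequality. ∎

## 6. Proof of Theorem 2

Put $m(v)=\langle v\rangle^\beta$. By assumption, $w/m\ge\langle v\rangle^{1-\gamma}e^{\epsilon\langle v\rangle^p}$.

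**Step 1: the flux.** For every unit vector $e$ and every real $h$ with $\int\langle v\rangle h^2\,dv<\infty$,
$$
\int(v\cdot e-M)\,h^2\,dv\le C_M\int\langle v\rangle\,|h^\perp|^2\,dv. \tag{19}
$$
Indeed, write $Ph=\big(b_0+b\cdot v+b_4(|v|^2-3)/\sqrt6\big)\sqrt\mu$. Then $|Ph|_2^2=b_0^2+|b|^2+b_4^2$, and
$$
\int(v\cdot e)(Ph)^2dv=2(b\cdot e)\big(b_0+\sqrt{2/3}\,b_4\big)\le\sqrt{5/3}\,|Ph|_2^2 .
$$
The cross term satisfies
$$
2\int(v\cdot e)\,Ph\,h^\perp dv\le C|Ph|_2|h^\perp|_2\le\big(M-\sqrt{5/3}\big)|Ph|_2^2+C_M|h^\perp|_2^2 .
$$
Adding $\int(v\cdot e)|h^\perp|^2dv-M|h|_2^2$ to these two bounds proves (19).

**Step 2: the weight.** Let $\theta\in(0,1)$ be a small number, to be fixed later. To prove (4) or (5), take respectively
$$
\Phi(s)=(1+s_+)^{n},\quad n=\frac{\ell-\beta}{1-\gamma}\ge1,
\qquad\text{or}\qquad
\Phi(s)=e^{\theta(1+s_+)^\sigma},\quad\sigma=\frac p{p+1-\gamma},\quad\theta<\epsilon .
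$$
In both cases,
$$
0\le\Phi'(s)\,\langle v\rangle^{1-\gamma}\le\theta\,\Phi(s)+C_\theta\,\frac{w(v)}{m(v)}. \tag{20}
$$
This is trivial for $s<0$, so let $s>0$. In the first case, (20) follows from Young's inequality $n(1+s)^{n-1}y\le\theta(1+s)^n+C_\theta y^n$ with $y=\langle v\rangle^{1-\gamma}$.

In the second case, $\Phi'\le\theta(1+s)^{\sigma-1}\Phi$. If $\langle v\rangle^{p+1-\gamma}\le1+s$, then $\langle v\rangle^{1-\gamma}\le(1+s)^{1-\sigma}$, so $\Phi'\langle v\rangle^{1-\gamma}\le\theta\Phi$. Otherwise $(1+s)^\sigma\le\langle v\rangle^p$, so $\Phi'\langle v\rangle^{1-\gamma}\le\langle v\rangle^{1-\gamma}e^{\theta\langle v\rangle^p}\le w/m$.

Now replace $\Phi$ by $\min(\Phi,\Lambda)$, with $\Lambda$ large. This function is bounded and Lipschitz, and it satisfies (20) almost everywhere with the same constants. No constant below depends on $\Lambda$.

From now on $\Phi$ and $\Phi'$ are evaluated at $|x|-Mt$, and $e=x/|x|$. The function $g=\Phi f$ satisfies
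$$
D_tg=Lg+S,\qquad S=\Gamma(g,f)+(v\cdot e-M)\,\Phi'f .
$$
Put
$$
N_q=\sup_{t\ge0}\|g(t)\|_{m,q}\quad(q=2,\infty),\qquad Z=\sup_{t\ge0}\,[g(t)]_2 .
$$
These are finite by Theorem 1. The support condition gives $\|g(0)\|_{m,q}+[g(0)]_2\le C\delta$.

**Step 3: reduction to $L^2$.** We have $|v\cdot e-M|\le2M\langle v\rangle$. So (11), (20) and (3) give
$$
\|\nu^{-1}S\|_{m,q}\le C(\delta+M\theta)N_q+C_{M,\theta}\,\delta .
$$
Apply Lemma 4 with the weight $m$ and $a=0$. If $\delta$ and $M\theta$ are small, the term containing $N_q$ is absorbed, and
$$
N_2+N_\infty\le C_{M,\theta}\,\delta+CZ. \tag{21}
$$

**Step 4: the energy estimate.** Multiplying (20) by $\Phi\langle v\rangle^\gamma$ and using Young's inequality gives
$$
\Phi\Phi'\langle v\rangle\le\langle v\rangle^\gamma\big(2\theta\Phi^2+C_\theta\,w^2/m^2\big).
$$
By (14), (8) and (19), it follows that
$$
\frac12\frac d{dt}[g]_2^2+c\iint\langle v\rangle^\gamma\Phi^2|f^\perp|^2
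\le C_M\iint\langle v\rangle^\gamma\Big(2\theta\Phi^2+C_\theta\frac{w^2}{m^2}\Big)|f^\perp|^2+\iint\Gamma(g,f)\,g .
$$
Fix $\theta$, depending on $M$, so small that Step 3 applies and $2\theta C_M\le c$. The term containing $\Phi^2$ is then absorbed on the left. We show that the other two terms are integrable in time.

By (3) and (6), $[f(t)]_2\le C\delta(1+t)^{-3/4}$. Also $w(v)\|Pf(t,\cdot,v)\|_{L^2_x}\le C[f(t)]_2$. So $f^\perp$ satisfies the first bound in (3). Since $\beta>\frac32$,
$$
\int_0^\infty\!\!\iint\langle v\rangle^\gamma\frac{w^2}{m^2}|f^\perp|^2\,dv\,dx\,dt
\le C\delta^2\int\langle v\rangle^{-2\beta}\int_0^\infty\frac{\langle v\rangle^\gamma\,dt}{(1+t\langle v\rangle^\gamma)^{3/2}}\,dv\le C\delta^2 .
$$

Next, $\ell-\beta\ge1+|\gamma|\ge\frac43|\gamma|$. So (3) and (6) give $\|f(t)\|_{m,\infty}\le C\delta(1+t)^{-4/3}$. By (11) and $m^{-2}\in L^1$,
$$
\Big|\iint\Gamma(g,f)\,g\Big|\le C\|\Gamma(g,f)\|_{m,2}\|g\|_{m,2}\le C\delta(1+t)^{-4/3}N_2^2 .
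$$

Integrating the energy inequality in time, we obtain
$$
Z^2\le C_M\delta^2+C\delta N_2^2 .
$$
With (21), this gives $N_2+N_\infty\le C_M\delta+C\sqrt\delta\,N_2$. If $\delta_0$ is small, independently of $M$, then $N_\infty\le C_M\delta$. Letting $\Lambda\to\infty$ proves (4) and (5). ∎

**Remark 6 (the exponent in (4) is optimal).** Let $\epsilon=0$ and $f_0=\lambda\langle v\rangle^{-\ell}\mathbf 1_{|x|<1}$, with $\lambda>0$ small. By (3), (11) and (13),
$$
w\big(|Kf|+|\Gamma(f,f)|\big)\le C\lambda\nu\,(\langle v\rangle^{-2}+\lambda).
$$
Integrating (1) along characteristics gives, for $|x-tv|<1$,
$$
wf\ge\lambda\big(e^{-\nu t}-C\langle v\rangle^{-2}-C\lambda\big).
$$
Take $|v|$ large and $\frac12\le\nu(v)t\le1$. Then $d\asymp|v|^{1-\gamma}$, and $\langle v\rangle^\beta f\ge c\lambda\,d^{-(\ell-\beta)/(1-\gamma)}$.
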